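\documentclass[11pt]{amsart}
\usepackage{hyperref,amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title[The unoriented angle criterion with free boundary]
{The angle criterion modulo $2$ for an $n$-plane \\
with free boundary in $\mathbb{R}^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 49Q15, 53C38, 35J60.}

\begin{document}

\begin{abstract}
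We show that an $n$-plane is area-minimizing modulo $2$ with free boundary on a second $n$-plane if and only if their principal angles add up to at least $\pi/2$. When area in the second plane is counted with weight $\cos\Theta$, the threshold is $\Theta$. As a consequence, half of a Lawlor neck is area-minimizing with free boundary among unoriented surfaces.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Nance87,L89}, Nance and Lawlor proved Morgan's angle criterion, which determines the area-minimizing pairs of oriented $n$-planes. The minimizing pairs are calibrated, and each of the others has more area than a piece of a special Lagrangian neck.

Calibrations do not apply to unoriented surfaces, and the answer changes. For instance, any two complex lines in $\mathbb{C}^2$ are calibrated, but they are area-minimizing modulo $2$ only if they are orthogonal \cite{Morgan82}.

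By the oriented criterion, a pair of planes can be area-minimizing modulo $2$ only if its principal angles add up to at least $\pi$. In \cite{L94}, Lawlor showed that the union can be minimal in the sense of Almgren only if they add up to at least $2\pi/3$. Whether these conditions are sufficient are two problems going back to Morgan. In \cite{Liang13,Liang15}, Liang proved that almost orthogonal unions are Almgren minimal. Lawlor's retractions \cite{L91} also apply to unoriented surfaces, but they require a lower bound on every angle. For recent examples of cones that minimize modulo $2$, see \cite{CJZ,GP}.

Both of Lawlor's competitors are symmetric across an $n$-plane bisecting the pair. Each half solves a free boundary problem on this plane, with contact angle $\pi/2$ in the first case and $\pi/3$ in the second. This leads to the free boundary form of the two problems:

\smallskip
\textit{Given $n$-planes $P$ and $\Pi$, when does $P$ have least area among unoriented surfaces that may end on $\Pi$, or run along $\Pi$ at a reduced cost?}
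\smallskip

Throughout, $n\ge2$, and $P$ and $\Pi$ are distinct $n$-planes through the origin of $\R^{2n}$. There are orthonormal coordinates $z_j=x_j+iy_j$ in which
\begin{equation}\label{eq:planes}
    \Pi=\{y=0\},\qquad P=e^{i\alpha_1}\R\times\cdots\times e^{i\alpha_n}\R,
    \qquad 0\le\alpha_j\le\frac{\pi}{2}.
\end{equation}
The $\alpha_j$ are the principal angles of $P$ and $\Pi$. For $0\le\sigma<1$ and $S\subset\R^{2n}$, put
\[
    J_\sigma(S)=\Hn(S\setminus\Pi)+\sigma\,\Hn(S\cap\Pi).
\]
In codimension $1$, this is the capillary energy, and the answer to the question is Young's law. Minimal cones for $J_\sigma$ in a half-space were studied by Cavallotto \cite{Cavallotto}, under David's sliding boundary condition \cite{David}. In higher codimension, the special Lagrangian calibration controls oriented competitors. We are not aware of an earlier sharp criterion for unoriented ones.

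\subsection{Main results}

We answer the question in every dimension and for all angles. The notions of minimality are stated in Definition \ref{def:min}. Our first theorem concerns a free boundary:

\begin{theorem}\label{main1}
The plane $P$ is area-minimizing modulo $2$ with free boundary on $\Pi$ if and only if
\[
    \alpha_1+\cdots+\alpha_n\ge\frac{\pi}{2}.
\]
\end{theorem}

Our second theorem allows any contact angle:

\begin{theorem}\label{main2}
Let $0<\Theta\le\pi/2$ and $\sigma=\cos\Theta$. The following are equivalent.
\begin{enumerate}
    \item $\alpha_1+\cdots+\alpha_n\ge\Theta$.
    \item $P$ minimizes $J_\sigma$ modulo $2$.
    \item $P$ is sliding minimal for $J_\sigma$.
\end{enumerate}
\end{theorem}

There are also minimizers that are not flat. In Section \ref{sec:necks}, we recall Lawlor's surfaces with contact angle $\Theta$. Each consists of a solid ellipsoid in $\Pi$ and a special Lagrangian end attached to its boundary.

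\begin{theorem}\label{main3}
For $0<\Theta\le\pi/2$, every Lawlor surface with contact angle $\Theta$ minimizes $J_{\cos\Theta}$ modulo $2$. In particular, half of a Lawlor neck is area-minimizing modulo $2$ with free boundary on the $n$-plane containing its waist.
\end{theorem}

We do not solve Morgan's problems for a pair of planes, in which the two sheets may be joined anywhere. Theorem \ref{main2}, with $\sigma=0$ and $\sigma=1/2$, gives the expected thresholds $\pi$ and $2\pi/3$ among competitors, of any topology, whose two sheets are joined only in the bisecting plane.

The proof constructs a different calibration for each competitor. It uses only forms with at most one factor $dy_j$, because these can be integrated without an orientation. The coefficients come from a Lagrangian graph that is special Lagrangian away from the set where the competitor lies in $\Pi$. The main point is to keep the Gauss map of this graph in a fixed region, however irregular that set is.

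The idea of building a test field from the unknown set goes back to Hashin and Shtrikman \cite{HS62}. Kohn and Strang \cite{KS86} used null Lagrangians for the analogous problem with the Dirichlet energy. Our regularity argument uses a convex function of the Gauss map, as in \cite{HJW,Yuan}, together with the weak Harnack inequality, as in \cite{Caffarelli}.

\section{Preliminaries}

\subsection{Chains modulo $2$}
General references are \cite[4.2.26]{Federer} and \cite{Fleming}. A rectifiable $n$-chain $T$ modulo $2$ is given by an $n$-rectifiable set $S$ of finite measure, up to a null set. We call $S$ the carrier of $T$, and we write $\xi$ for its unit tangent $n$-vector, which is defined up to sign. Addition of chains is symmetric difference of carriers. We put $\mathbb{M}(T)=\Hn(S)$ and $J_\sigma(T)=J_\sigma(S)$, and both are subadditive. Chains have compact support, except when we add the plane $P$ to one.

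\begin{definition}\label{def:min}
Let $D$ be the unit ball of $P$.
\begin{itemize}
    \item $P$ is \emph{area-minimizing modulo $2$ with free boundary on $\Pi$} if $\mathbb{M}(T)\ge\Hn(D)$ whenever $\spt(\partial T+\partial D)\subset\Pi$.
    \item $P$ \emph{minimizes $J_\sigma$ modulo $2$} if $J_\sigma(T)\ge\Hn(D)$ whenever $\partial T=\partial D$.
    \item $P$ is \emph{sliding minimal for $J_\sigma$} if $J_\sigma(g(D))\ge\Hn(D)$ for every Lipschitz map $g:D\to\R^{2n}$ that fixes $\partial D$ pointwise and maps $D\cap\Pi$ into $\Pi$.
\end{itemize}
\end{definition}

By scaling and subadditivity, each condition implies the same condition with $D$ replaced by any solid ellipsoid in $P$.

Write $\pr(x,y)=x$ and $dx=dx_1\wedge\cdots\wedge dx_n$. The next lemma takes the place of Stokes' theorem.

\begin{lemma}\label{stokes}
Let $P=\{y=\Lambda x\}$ with $\Lambda$ diagonal. Let $Z$ be a rectifiable $n$-cycle modulo $2$, and let $Q\subset\R^n$ be an open cube with $\spt Z\subset Q\times\R^n$. Let $S_Q$ be the part of the carrier of $P+Z$ in $Q\times\R^n$. Then $\pr(S_Q)$ contains almost every point of $Q$. Moreover,
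\[
    \int_{S_Q}|(dy_j\wedge\iota_v dx)(\xi)|\,d\Hn\ge\Lambda_{jj}\int_Q v\cdot e_j\,dx
\]
for every $j$ and every smooth divergence-free vector field $v$ on $\R^n$.
\end{lemma}

\begin{proof}
The cycle $\pr_\#Z$ vanishes by the constancy theorem. This gives the first statement.

Let $\pi_j(x,y)=(x,y_j)$. The cycle $\pi_{j\#}Z$ is the reduced boundary of a set $W_0\Subset Q\times\R$ of finite perimeter. Let $H=\{y_j<\Lambda_{jj}x_j\}$, and let $W$ be the symmetric difference of $H$ and $W_0$. Then $\partial^*W$ is the carrier of $\pi_{j\#}(P+Z)$, so its part over $Q$ lies in $\pi_j(S_Q)$ up to a null set. Since $1_W-1_H$ has compact support in $Q\times\R$, the divergence theorem gives
\[
    \int_{\partial^*W\cap(Q\times\R)}(v,0)\cdot\nu
    =\int_{\partial H\cap(Q\times\R)}(v,0)\cdot\nu
    =-\Lambda_{jj}\int_Q v\cdot e_j\,dx.
\]
Now take absolute values and apply the area formula to $\pi_j$ on $S_Q$.
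\end{proof}

\subsection{Calibrations}\label{sec:cal}
Fix $0<\Theta<\pi/2$. For a real $n\times n$ matrix $B$, put
\[
    f(B)=\sqrt{\det(I+B^TB)},\qquad N(B)=\re\big(e^{-i\Theta}\det(I+iB)\big).
\]
These are the area element and the special Lagrangian calibration of phase $\Theta$ on the graph of $B$; see \cite{HL}. We also put
\[
    V_{jk}(B)=\frac{\partial N}{\partial B_{jk}}(B),\qquad L(B)=N(B)-\langle V(B),B\rangle.
\]
The functions $N$, $V_{jk}$, $L$ and $\im(e^{-i\Theta}\det(I+iB))$ are linear combinations of minors. Suppose that $B=B_0+Dy$, where $B_0$ is constant and $y$ is smooth and periodic. Then the mean of each of these functions equals its value at $B_0$, and the rows of $V(B)$ are divergence-free.

Let $A$ be symmetric, with eigenvalues $\tan\varphi_j$ and $|\varphi_j|<\pi/2$. We write
\begin{equation}\label{eq:notation}
    \theta=\sum_j\varphi_j,\quad d=\Theta-\theta,\quad
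    s=\sum_j\sin^2\varphi_j,\quad m=\sum_j\sin\varphi_j\cos\varphi_j.
\end{equation}
These are smooth functions of $A$. We have $f=\prod\sec\varphi_j$ and $\det(I+iA)=fe^{i\theta}$. Hence
\begin{equation}\label{eq:VL}
    V(A)=f\re\big(ie^{-id}(I+iA)^{-1}\big),\qquad
    L(A)=f\big((1-s)\cos d-m\sin d\big).
\end{equation}

\begin{lemma}\label{comass}
Let $A$ be symmetric with $\theta=\Theta$ and $s\le1$, and let $v_1,\dots,v_n$ be the rows of $V(A)$. Then $L(A)\ge0$, and every unit simple $n$-vector $\xi$ satisfies
\[
    L(A)\,|dx(\xi)|+\sum_{j=1}^n|(dy_j\wedge\iota_{v_j}dx)(\xi)|\le1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:VL}, $L=f(A)(1-s)\ge0$, and $V$ has eigenvalues $f(A)\sin\varphi_j\cos\varphi_j$. By continuity, we may assume that $\xi$ spans the graph of a matrix $B$. Changing the signs of rows of $B$ does not change $f(B)$. So it suffices to prove that $L+\langle V,B\rangle\le f(B)$ for all $B$.

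By von Neumann's trace inequality,
\[
    \langle V,B\rangle\le f(A)\sum_j|\sin\varphi_j|\cos\varphi_j\,b_j,
\]
where the $b_j$ are the singular values of $B$ in a suitable order. Put $q_j=\sin^2\varphi_j$. Let $t_j=b_j/|\tan\varphi_j|$ if $q_j>0$, and $t_j=1$ otherwise. Write $t_j=\max(t_j,1)\min(t_j,1)$, and apply the Cauchy--Schwarz inequality with the weights $1-s,q_1,\dots,q_n$. This gives
\begin{align*}
    \Big(1-s+\sum_j q_jt_j\Big)^2
    &\le\Big(1+\sum_{t_j>1}q_j(t_j^2-1)\Big)\Big(1-\sum_{t_j<1}q_j(1-t_j^2)\Big)\\
    &\le\prod_j\big(1+q_j(t_j^2-1)\big)
    \le\prod_j(1+b_j^2)\cos^2\varphi_j.
\end{align*}
The last product equals $f(B)^2/f(A)^2$, and the inequality follows.
\end{proof}

\section{A two-phase special Lagrangian equation}

In this section, $0<\Theta<\pi/2$ is fixed, and we use the notation \eqref{eq:notation}.

\subsection{Admissible matrices}
For a symmetric matrix $A$, define
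\[
    X=\sin^2\theta-s,\qquad Y=m-\sin\theta\cos\theta,\qquad \beta_j=2\varphi_j+d,
\]
and
\begin{equation}\label{eq:Phi}
    \Phi=X\cos d-Y\sin d=\sin\theta\sin\Theta-s\cos d-m\sin d.
\end{equation}

\begin{definition}
The set of \emph{admissible} matrices is
\[
    \cA=\{A:0<\theta\le\Theta,\ X>0,\ \Phi>0\}.
\]
For $\varepsilon>0$, we put $\cA_\varepsilon=\cA\cap\{\Phi\ge\varepsilon\}$.
\end{definition}

An admissible matrix satisfies $|\varphi_j|<\theta$ for all $j$. Thus its operator norm is less than $\tan\Theta$.

\begin{lemma}\label{XY}
For any number of angles $\varphi_j$, suppose that $0\le\theta<\pi/2$ and $s=\sin^2r$ with $0\le r<\pi/2$. Then $Y\ge X\tan r$.
\end{lemma}

\begin{proof}
Define $k$ on $[0,1)$ by $k(\sin^2t)=t-\sin t\cos t$ for $0\le t<\pi/2$. Then $k(0)=0$ and $k'(\sin^2t)=\tan t$, so $k$ is convex and superadditive. Therefore
\[
    \theta-m\le\sum_j k(\sin^2\varphi_j)\le k(s).
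\]
It follows that $Y\ge k(\sin^2\theta)-k(s)\ge k'(s)X$.
\end{proof}

\begin{lemma}\label{compact}
The set $\cA_\varepsilon$ is compact. On $\cA$, we have $L\le\cos\Theta+\Phi\sec\Theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{XY},
\begin{equation}\label{eq:boundary}
    \Phi\le0\qquad\text{if } X=0 \text{ and } 0\le\theta\le\Theta.
\end{equation}
So a limit of matrices in $\cA_\varepsilon$ has $X>0$, and hence $\theta>0$. This proves compactness.

By \eqref{eq:VL} and \eqref{eq:Phi}, $L=f(\Phi+\cos\theta\cos\Theta)$. On $\cA$, we have $f\le(1-s)^{-1/2}\le\sec\theta$, which gives the bound.
\end{proof}

The next lemma will give ellipticity.

\begin{lemma}\label{elliptic}
Let $A\in\cA$ and fix $j$. Then $\partial\Phi/\partial\varphi_j>0$. Moreover, define $r\in[0,\theta)$ by $\sin^2r=\sum_{k\ne j}\sin^2\varphi_k$. If $\varphi_j>0$, then
\begin{equation}\label{eq:r}
    r+\varphi_j+d<\frac{\pi}{2}.
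\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:Phi}, we get
\[
    \frac{\partial\Phi}{\partial\varphi_j}=\sin(2\theta+d)-\sin\beta_j+X\sin d+Y\cos d.
\]
Here $Y\ge0$ by Lemma \ref{XY}. If $\varphi_j\le0$, then $-\pi<\beta_j\le d$, so $\sin\beta_j\le\sin d$. Since $\sin(2\theta+d)-\sin d=2\sin\theta\cos\Theta$, the derivative is positive.

Now let $\varphi=\varphi_j>0$. Let $\theta'$, $X'$ and $Y'$ be formed from the other $n-1$ angles, so that $0<\theta'<\theta$. The addition formulas give
\[
    X=X'+2\sin\varphi\sin\theta'\cos\theta,\qquad
    Y=Y'+2\sin\varphi\sin\theta'\sin\theta.
\]
With $a=2\sin\theta'\cos\Theta>0$, we obtain
\[
    \Phi=X'\cos d-Y'\sin d+a\sin\varphi,\qquad
    \frac{\partial\Phi}{\partial\varphi}=X'\sin d+Y'\cos d+a\cos\varphi.
\]
By Lemma \ref{XY}, $Y'\ge X'\tan r$. If $X'\ge0$, then $Y'\ge0$ and $r\le\theta'$, and both statements follow.

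Suppose that $X'<0$, that is, $r>\theta'$. Put $b=-X'/\cos r$. Then
\begin{equation}\label{eq:ab}
    0<\Phi\le a\sin\varphi-b\cos(r+d),\qquad
    \frac{\partial\Phi}{\partial\varphi}\ge a\cos\varphi-b\sin(r+d).
\end{equation}
We have $r+d<\Theta$ and
\[
    b=\frac{\sin(r-\theta')\sin(r+\theta')}{\cos r}\ge2\sin\theta'\sin(r-\theta').
\]
Hence the first inequality in \eqref{eq:ab} implies
\[
    0<\sin\varphi\cos\Theta-\sin(r-\theta')\cos(r+d)=\sin(\theta-r)\cos(r+\varphi+d).
\]
Since $r<\theta$ and $0<r+\varphi+d<\pi$, this proves \eqref{eq:r}. Therefore $\tan(r+d)<\cot\varphi$. Multiplying this by $b\cos(r+d)<a\sin\varphi$, we get $b\sin(r+d)<a\cos\varphi$. The second inequality in \eqref{eq:ab} completes the proof.
\end{proof}

The next lemma is a convexity property of the level sets of $\Phi$ in the Lagrangian Grassmannian.

\begin{lemma}\label{convex}
Let $A\in\cA$. If $B\ne0$ is symmetric and $\sum_j(\sin\beta_j-\sin d)B_{jj}=0$, then
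\[
    \sum_{j,k}\cos\beta_j\,B_{jk}^2>0.
\]
\end{lemma}

\begin{proof}
The constraint reads $\sum\ell_jB_{jj}=0$, where $\ell_j=\sin\varphi_j\cos(\varphi_j+d)$. All $\beta_j$ lie in $(-\pi,\pi)$, and we may assume that $\cos\beta_1\le0$. Let $r$ be as in Lemma \ref{elliptic} with $j=1$. Put
\[
    \gamma=
    \begin{cases}
        \pi/2-\varphi_1-d, & \beta_1\ge\pi/2,\\
        \pi/2+\varphi_1, & \beta_1\le-\pi/2.
    \end{cases}
\]
Then $r<\gamma$. This follows from \eqref{eq:r} in the first case, and from $s<1$ in the second. In both cases,
\[
    2\gamma+d\le\frac{\pi}{2},\qquad \cos\beta_1=-\cos(2\gamma+d),\qquad
    |\ell_1|\ge\sin\gamma\cos(\gamma+d)>0.
\]
For $k\ge2$, we have $|\varphi_k|<\gamma$, so $\cos\beta_k>|\cos\beta_1|$. Thus each pair of off-diagonal entries has a positive coefficient $\cos\beta_j+\cos\beta_k$.

It remains to treat the diagonal. The identity $\cos d\cos(2t+d)=\cos^2(t+d)-\sin^2t$ shows that
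\[
    \frac{\cos\beta_k}{\cos^2(\varphi_k+d)}\ge\frac{\cos(2\gamma+d)}{\cos^2(\gamma+d)}\qquad\text{for }k\ge2.
\]
Therefore
\[
    |\cos\beta_1|\sum_{k\ge2}\frac{\ell_k^2}{\cos\beta_k}\le\cos^2(\gamma+d)\sin^2r<\ell_1^2.
\]
By the constraint and the Cauchy--Schwarz inequality,
\[
    |\cos\beta_1|\,B_{11}^2<\sum_{k\ge2}\cos\beta_k\,B_{kk}^2,
\]
unless all diagonal entries vanish.
\end{proof}

\subsection{A Liouville theorem}
Fix $\varepsilon>0$, and a smooth nondecreasing function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,\varepsilon]$ and $\chi(2\varepsilon)\ge\Theta$. For a smooth function $p$ with values in $[0,1]$, we consider the equation
\begin{equation}\label{eq:pde}
    \theta(D^2u)+p(x)\,\chi\big(\Phi(D^2u)\big)=\Theta.
\end{equation}
It is the special Lagrangian equation wherever $p=0$ or $\Phi\le\varepsilon$. Let $\cL$ denote its linearization at $u$. By Lemma \ref{elliptic}, $\cL$ is uniformly elliptic when $D^2u$ stays in a compact subset of $\cA$.

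\begin{lemma}\label{bochner}
Let $u$ be a smooth solution of \eqref{eq:pde} with $D^2u$ in a compact set $\mathcal{K}\subset\cA$. Then $\Phi=\Phi(D^2u)$ satisfies
\[
    \cL\Phi\le-c|D^3u|^2+C|D\Phi|^2+C\big(|Dp|^2+|D^2p|\big),
\]
where $c,C>0$ depend only on $n$, $\Theta$, $\mathcal{K}$ and $\chi$. On the set $\{\Phi<\varepsilon\}$, the last term can be omitted.
\end{lemma}

\begin{proof}
Let $A=D^2u$ and $G=(I-iA)^{-1}$. Then
\[
    \partial_k\theta=\re\tr(G\,\partial_kA),\qquad \partial_kG=iG(\partial_kA)G,\qquad \tr G=n-s+im.
\]
By \eqref{eq:Phi}, $\Phi=\Psi(\theta,\tr G)$, where
\[
    \Psi(\theta,z)=\re(e^{id}z)+\sin\theta\sin\Theta-n\cos d.
\]
In particular, $\partial\Phi/\partial\varphi_j=\Psi_\theta-\sin\beta_j$.

Rotate the coordinates so that $A$ is diagonal at a given point. Put $c_j=\cos\varphi_j$, $\lambda_j=\tan\varphi_j$ and $h_{jkl}=c_jc_kc_lu_{jkl}$. At this point, $G_{jj}=c_je^{i\varphi_j}=c_j^2(1+i\lambda_j)$, and
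\begin{equation}\label{eq:first}
    c_k\partial_k\theta=\sum_jh_{jjk},\qquad
    c_k\partial_k\Phi=\sum_j(\Psi_\theta-\sin\beta_j)h_{jjk}.
\end{equation}
With $T_j=\sum_kc_j^2c_k^2u_{jjkk}$, a second differentiation gives
\begin{align*}
    c_j^2\partial_{jj}\theta&=T_j-2\sum_{k,l}\lambda_lh_{jkl}^2,\\
    \sum_kc_k^2\partial_{kk}\tr G
    &=\sum_je^{2i\varphi_j}\Big(iT_j-2\sum_{k,l}(1+i\lambda_l)h_{jkl}^2\Big)\\
    &=\sum_je^{2i\varphi_j}\Big(ic_j^2\partial_{jj}\theta-2\sum_{k,l}h_{jkl}^2\Big).
\end{align*}
Since $\Psi$ is affine in $z$, it follows that
\[
    \sum_jc_j^2\partial_{jj}\Phi
    =\sum_j\frac{\partial\Phi}{\partial\varphi_j}c_j^2\partial_{jj}\theta
    -2\sum_{j,k,l}\cos\beta_j\,h_{jkl}^2+O(|D\theta||h|).
\]
Put $E=|D\Phi|^2+|Dp|^2+|D^2p|$. By \eqref{eq:pde}, we have $|D\theta|^2\le CE$ and $\partial_{jj}\theta=-p\chi'\partial_{jj}\Phi+O(E)$. Therefore
\begin{equation}\label{eq:LPhi}
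\begin{aligned}
    \cL\Phi&=\sum_j\Big(1+p\chi'\frac{\partial\Phi}{\partial\varphi_j}\Big)c_j^2\partial_{jj}\Phi\\
    &=-2\sum_{j,k,l}\cos\beta_j\,h_{jkl}^2+O\big(E+E^{1/2}|h|\big).
\end{aligned}
\end{equation}
By Lemma \ref{convex} and compactness, every symmetric matrix $B$ satisfies
\[
    \sum_{j,l}\cos\beta_j\,B_{jl}^2\ge c|B|^2-C\Big(\sum_j(\sin\beta_j-\sin d)B_{jj}\Big)^2.
\]
For each $k$, take $B_{jl}=h_{jkl}$. By \eqref{eq:first}, the last square is $O(E)$. The lemma now follows from \eqref{eq:LPhi} and Young's inequality. On $\{\Phi<\varepsilon\}$, the equation does not involve $p$, so we may take $p=0$ there.
\end{proof}

We will use the following case of Savin's small perturbation theorem \cite{Savin}. Let $F$ be a continuous nondecreasing function on symmetric matrices. Assume that $F$ is $C^2$ near $A_0$ and that $DF(A_0)>0$. Then there are $\delta,C>0$ and $\mu\in(0,1)$ with the following property. If $u$ is a viscosity solution of $F(D^2u)=F(A_0)$ in $B_1$ and $|u-\frac12x\cdot A_0x|\le\delta$, then $\|u\|_{C^{2,\mu}(B_{1/2})}\le C$.

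\begin{theorem}\label{liouville}
Let $p$ be constant. If $u$ is a smooth solution of \eqref{eq:pde} on $\R^n$ with $D^2u\in\cA_\varepsilon$, then $u$ is a quadratic polynomial.
\end{theorem}

\begin{proof}
By Lemma \ref{bochner}, the function $\psi=e^{-M\Phi}$ satisfies $\cL\psi\ge c|D^3u|^2$ for large $M$. Differentiating \eqref{eq:pde} twice gives $|\cL u_{jk}|\le C|D^3u|^2$. So $\psi$ and $\psi+\kappa u_{jk}$ are bounded subsolutions of $\cL$ for small $\kappa>0$.

If $v$ is a bounded subsolution, the weak Harnack inequality \cite[Theorem 9.22]{GT} gives $q>0$ such that
\[
    R^{-n}\int_{B_R}(\sup v-v)^q\le C\inf_{B_R}(\sup v-v)^q\longrightarrow0\qquad\text{as }R\to\infty.
\]
Hence $D^2u(R\,\cdot)$ converges in measure on $B_1$ to a constant matrix $A_0\in\cA_\varepsilon$, which satisfies \eqref{eq:pde}. Since $D^2u$ is bounded, $R^{-2}u(Rx)$ converges to $\frac12x\cdot A_0x$ uniformly on $B_1$.

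To apply Savin's theorem, we extend the operator. Put $F=\theta+p\chi(\Phi)$ on the set $\{0<\theta<\pi/2,\ X>0\}$, and $F=\theta$ elsewhere. By \eqref{eq:boundary}, Lemma \ref{elliptic} and compactness, there is $\eta>0$ such that $F$ is smooth with $DF>0$ on $\{\theta<\Theta+\eta\}$. Since $F\ge\theta$ and $\theta$ is increasing, $\min(F,\Theta+\eta)$ is continuous and nondecreasing on all symmetric matrices. It agrees with $F$ near $A_0$.

Savin's theorem now gives $[D^2u]_{C^\mu(B_{R/2})}\le CR^{-\mu}$ for all large $R$. Thus $D^2u$ is constant.
\end{proof}

\subsection{Existence}
Let $\alpha_1,\dots,\alpha_n$ be positive with sum $\Theta$, and let $\Lambda=\diag(\tan\alpha_j)$. Since $n\ge2$ and $\Theta<\pi/2$,
\[
    \Phi(\Lambda)=X(\Lambda)=\sin^2\Theta-\sum_j\sin^2\alpha_j>0.
\]
So $\Lambda$ is admissible.

\begin{theorem}\label{existence}
Let $0<\varepsilon<\Phi(\Lambda)$. Let $Q$ be a cube, and let $p:\R^n\to[0,1]$ be smooth and $Q$-periodic. Then there are $t\in\R$ and a smooth $Q$-periodic function $w$ such that
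\[
    u=\tfrac12x\cdot(\Lambda+tI)x+w
\]
solves \eqref{eq:pde} and $D^2u\in\cA_\varepsilon$ everywhere. Moreover,
\begin{equation}\label{eq:t}
    |t|\le C(n,\Theta)\,\frac{|Q\cap\{p>0\}|}{|Q|}.
\end{equation}
\end{theorem}

\begin{proof}
We normalize $w$ to have mean zero. Let $\mathcal{I}$ be the set of $\tau\in[0,1]$ for which \eqref{eq:pde}, with $\tau p$ in place of $p$, has a smooth solution of this form with $D^2u\in\cA$. Taking $w=0$ and $t=0$ shows that $0\in\mathcal{I}$.

First, every such solution satisfies $\Phi\ge\varepsilon$. Suppose that $\min\Phi<\varepsilon$. By Lemma \ref{bochner} and the strong maximum principle, $\Phi$ is constant and $D^3u=0$. Then $D^2u=\Lambda+tI$ and $\theta(\Lambda+tI)=\Theta$, so $t=0$. This contradicts $\Phi(\Lambda)>\varepsilon$.

Next, $\mathcal{I}$ is open. The linearized map
\[
    (\dot w,\dot t)\longmapsto\cL\dot w+\dot t\,\cL(|x|^2/2)
\]
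has index zero between periodic H\"older spaces. It is injective by the maximum principle, since $\cL(|x|^2/2)>0$. So the implicit function theorem applies, and the nearby solutions are smooth by Schauder theory. They are admissible, because the equation forces $\theta\le\Theta$ and the other conditions are open.

To see that $\mathcal{I}$ is closed, let $u_i$ be solutions with parameters $\tau_i$. Their Hessians lie in the compact set $\cA_\varepsilon$. Suppose that $M_i=\max|D^3u_i|$ tends to infinity, and let $x_i$ be a maximum point. After subtracting affine functions, consider $M_i^2u_i(x_i+x/M_i)$. These functions have uniformly bounded second and third derivatives, so their linearized operators have uniformly Lipschitz coefficients. By the Schauder estimates, a subsequence converges smoothly on compact sets. The limit solves \eqref{eq:pde} with constant $p$, has Hessian in $\cA_\varepsilon$, and has $|D^3u(0)|=1$. This contradicts Theorem \ref{liouville}. Thus $D^3u_i$ is bounded, and a subsequence of $u_i$ converges smoothly to an admissible solution. We conclude that $1\in\mathcal{I}$.

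It remains to prove \eqref{eq:t}. The matrix $\Lambda_t=\Lambda+tI$ is the mean of $D^2u$, so $\|\Lambda_t\|\le\tan\Theta$. Looking at a maximum and a minimum of $w$, we see that $0<\theta(\Lambda_t)\le\Theta$. The function $f\sin d=-\im(e^{-i\Theta}\det(I+iD^2u))$ is bounded by $C(n,\Theta)$ and vanishes where $p=0$. Taking its mean gives
\[
    f(\Lambda_t)\sin\big(\Theta-\theta(\Lambda_t)\big)\le C\,\frac{|Q\cap\{p>0\}|}{|Q|}.
\]
Since $\Theta-\theta(\Lambda_t)\ge|t|\cos^2\Theta$, the estimate follows.
\end{proof}

\section{Lawlor necks}\label{sec:necks}

The surfaces in this section are due to Lawlor \cite{L89,L94}. We include the computations for completeness.

Let $0<\Theta\le\pi/2$. For $0\le\vartheta<\Theta$, put
\[
    \zeta(\vartheta)=\frac{\sin\Theta}{\sin(\Theta-\vartheta)}\,e^{i\vartheta}
    =1+\frac{\sin\vartheta}{\sin(\Theta-\vartheta)}\,e^{i\Theta}.
\]
Let $a$ lie in the simplex $\Delta=\{a\in\R^n:a_j\ge0,\ \sum a_j=1\}$. Define $\tau(\vartheta)\ge0$ by $\prod_j(1+a_j\tau)=|\zeta|^2$, and put
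\[
    w_j=\frac{a_j/(1+a_j\tau)}{\sum_ka_k/(1+a_k\tau)},\qquad
    \psi_j(\vartheta)=\int_0^\vartheta w_j.
\]
Then $\sum\psi_j=\vartheta$. If all $a_j$ are positive, let $z_j=(a_j^{-1}+\tau)^{1/2}e^{i\psi_j}$, and define
\begin{align*}
    E_\vartheta&=\{(z_1(\vartheta)\omega_1,\dots,z_n(\vartheta)\omega_n):\omega\in\R^n,\ |\omega|\le1\},\\
    M_\vartheta&=\bigcup_{0\le t\le\vartheta}\partial E_t,\qquad
    \Sigma_\vartheta=E_0\cup M_\vartheta.
\end{align*}
The set $E_\vartheta$ is a solid ellipsoid in a plane whose principal angles with $\Pi$ are the $\psi_j(\vartheta)$. The set $\Sigma_\vartheta$ is a Lipschitz disk with boundary $\partial E_\vartheta$, and it meets $\Pi$ in $E_0$.

We call $\Sigma=\bigcup_{\vartheta<\Theta}\Sigma_\vartheta$, and any dilation of it, a \emph{Lawlor surface with contact angle $\Theta$}. When $\Theta=\pi/2$, the part outside $\Pi$ is half of a Lawlor neck. We say that $\Sigma$ minimizes $J_\sigma$ modulo $2$ if $J_\sigma(T)\ge J_\sigma(\Sigma_\vartheta)$ for every $\vartheta$ and every $T$ with $\partial T=\partial\Sigma_\vartheta$.

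\begin{lemma}\label{neck}
We have $J_{\cos\Theta}(\Sigma_\vartheta)=\cos(\Theta-\vartheta)\,\Hn(E_\vartheta)$. Moreover, any positive numbers with sum $\vartheta<\Theta$ occur as $\psi_1(\vartheta),\dots,\psi_n(\vartheta)$ for some $a$ with positive entries.
\end{lemma}

\begin{proof}
Put $c=\prod a_j^{-1/2}$ and $\kappa=(\sum|z_k|^{-2})^{-1}$. Then
\[
    \prod_jz_j=c\,\zeta,\qquad \frac{z_j'}{z_j}=w_j\frac{\zeta'}{\zeta},\qquad w_j=\frac{\kappa}{|z_j|^2}.
\]
Fix $\vartheta$ and rotate each coordinate by $e^{-i\psi_j(\vartheta)}$. For $|\omega|=1$, the vector $\nu=(\omega_j/|z_j|)_j$ is normal to $\partial E_\vartheta$ in $\R^n$, and the area element of $\partial E_\vartheta$ is $c|\zeta||\nu|\,d\omega$. The velocity of the point $(z_j\omega_j)_j$ is $\kappa(\zeta'/\zeta)\nu$, which is orthogonal to $\partial E_\vartheta$. Hence the area element of $M_\vartheta$ is
\[
    c\,\kappa|\zeta'||\nu|^2\,d\omega\,d\vartheta=c\,|\zeta'|\sum_jw_j\omega_j^2\,d\omega\,d\vartheta.
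\]
Let $c_0=\Hn(E_0)$. Integrating gives $\Hn(M_\vartheta)=c_0|\zeta-1|$, while $\Hn(E_\vartheta)=c_0|\zeta|$. The first statement follows from
\[
    \cos\Theta+|\zeta-1|=\re(e^{-i\Theta}\zeta)=|\zeta|\cos(\Theta-\vartheta).
\]

For the second statement, the map $a\mapsto(\psi_j(\vartheta)/\vartheta)_j$ sends $\Delta$ continuously into itself. Since $\psi_j(\vartheta)=0$ if and only if $a_j=0$, it maps each face into itself. So it has degree one and is onto, and interior points have interior preimages.
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{main2} (critical angles)}\label{sec:critical}
We first prove (2) when $\Theta<\pi/2$, all $\alpha_j$ are positive, and $\sum\alpha_j=\Theta$. Then $P=\{y=\Lambda x\}$ with $\Lambda=\diag(\tan\alpha_j)$. In this subsection, $C$ depends only on $n$ and $\Theta$.

Let $\partial T=\partial D$, and put $Z=T+D$. Choose a carrier $S$ of $P+Z$ that is a countable union of compact sets and agrees with $P$ outside a bounded set. For a large cube $Q$ centered at $0$, let $S_Q=S\cap(Q\times\R^n)$. By subadditivity,
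\begin{equation}\label{eq:reduce}
    J_\sigma(T)-\Hn(D)\ge J_\sigma(S_Q)-f(\Lambda)|Q|.
\end{equation}

Consider the bounded Borel set
\[
    K=\R^n\setminus\pr(S\setminus\Pi).
\]
By Lemma \ref{stokes}, $|K|\le\Hn(S\cap\Pi)$. Fix $0<\delta<1$ and $0<\varepsilon<\Phi(\Lambda)$. No point of $S\setminus\Pi$ lies over $K$. So there are a compact set $K'\subset K$ and a bounded open set $U\supset K'$ with
\[
    |(K\cup U)\setminus K'|<\delta,\qquad \Hn\big((S\setminus\Pi)\cap\pr^{-1}(U)\big)<\delta.
\]
Take $Q$ so large that it contains $K\cup U$. Choose $p\in C_c^\infty(U)$ with $0\le p\le1$ and $p=1$ on $K'$, and extend it periodically.

Let $u$ and $t$ be given by Theorem \ref{existence}, and put $A=D^2u$. The rows $v_j$ of $V(A)$ are divergence-free, and $|V(A)|+|L(A)|\le C$. Put $\phi_j=dy_j\wedge\iota_{v_j}dx$.

On $Q\setminus U$, we have $\theta(A)=\Theta$ and $s(A)<1$. So Lemma \ref{comass} applies at the points of $S\setminus\Pi$ over $Q\setminus U$. These points project onto $Q\setminus(K\cup U)$. The forms $\phi_j$ vanish almost everywhere on $S\cap\Pi$, and the part of $S\setminus\Pi$ over $U$ has measure less than $\delta$. Using Lemma \ref{stokes}, we get
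\begin{equation}\label{eq:off}
\begin{aligned}
    \Hn(S_Q\setminus\Pi)
    &\ge\int_{Q\setminus(K\cup U)}L(A)\,dx+\sum_j\int_{S_Q}|\phi_j(\xi)|\,d\Hn-C\delta\\
    &\ge\int_{Q\setminus K'}L(A)\,dx+\int_Q\langle V(A),\Lambda\rangle\,dx-C\delta.
\end{aligned}
\end{equation}

On $K'$, the equation gives $\chi(\Phi)=\Theta-\theta<\Theta$, so $\Phi<2\varepsilon$. By Lemma \ref{compact}, $L(A)\le\sigma+C\varepsilon$ there. Hence
\begin{equation}\label{eq:on}
    \sigma\,\Hn(S_Q\cap\Pi)\ge\sigma|K'|\ge\int_{K'}L(A)\,dx-C\varepsilon|K|.
\end{equation}

Let $\Lambda_t=\Lambda+tI$. By Section \ref{sec:cal}, the mean of $L(A)+\langle V(A),\Lambda\rangle$ over $Q$ is
\[
    N(\Lambda_t)+\langle V(\Lambda_t),\Lambda-\Lambda_t\rangle\ge N(\Lambda)-Ct^2=f(\Lambda)-Ct^2.
\]
Now add \eqref{eq:off} and \eqref{eq:on}, and use \eqref{eq:reduce} and \eqref{eq:t}. This gives
\[
    J_\sigma(T)-\Hn(D)\ge-C\frac{|U|^2}{|Q|}-C\delta-C\varepsilon|K|.
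\]
Letting $|Q|\to\infty$, and then $\delta,\varepsilon\to0$, we obtain $J_\sigma(T)\ge\Hn(D)$.

\subsection{Proof of Theorem \ref{main2} (general angles)}
\emph{(1) implies (2).} Suppose first that $\Theta<\pi/2$ and all $\alpha_j$ are positive. Choose $0<\alpha_j'\le\alpha_j$ with $\sum\alpha_j'=\Theta$. For $c\in(-1,1)^n$, consider the metric
\[
    g_c=|a|^2+|b|^2+2\sum_jc_ja_jb_j,\qquad (a,b)\in\R^n\times\R^n.
\]
The planes $\Pi=\{b=0\}$ and $P=\{a=0\}$ have principal angles $\arccos|c_j|$ in this metric, and their induced metrics do not depend on $c$.

Fix an $n$-plane, and vary only $c_j$. The restriction of $g_c$ changes by a multiple of the product of two linear forms. So its determinant is a product of two positive affine functions of $c_j$, and the square root of the determinant is concave. Thus, for a fixed chain $T$, the energy $J_\sigma(T)$ is concave in each $c_j$. Its minimum over the box $|c_j|\le\cos\alpha_j'$ is attained at a vertex. If $\partial T=\partial D$, the value at every vertex is at least $\Hn(D)$, by Section \ref{sec:critical}. Taking $c_j=\cos\alpha_j$ proves (2).

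If some $\alpha_j$ vanish, we replace them by a small $\delta>0$. Let $D_\delta$ be the unit ball of the resulting plane. Then $\partial D+\partial D_\delta$ bounds a chain of mass $O(\delta)$. Adding this chain to $T$ and letting $\delta\to0$ proves (2).

If $\Theta=\pi/2$, we have shown that $J_{\sigma'}(T)\ge\Hn(D)$ for every $\sigma'\in(0,1)$. We let $\sigma'\to0$.

\smallskip
\emph{(2) implies (3).} The chain $g_\#D$ has boundary $\partial D$, and its carrier is contained in $g(D)$.

\smallskip
\emph{(3) implies (1).} Suppose that $\sum\alpha_j<\Theta$. Put $\alpha_j'=\alpha_j$ if $\alpha_j>0$, and $\alpha_j'=\delta$ otherwise, where $\delta>0$ is so small that $\vartheta=\sum\alpha_j'<\Theta$. By Lemma \ref{neck}, there is a Lawlor surface with $\psi_j(\vartheta)=\alpha_j'$.

Let $\rho$ be the orthogonal projection that sets $y_j=0$ for each $j$ with $\alpha_j=0$. It fixes $\Pi$, and $\rho(E_\vartheta)$ is a solid ellipsoid in $P$. For small $\delta$,
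\[
    J_\sigma(\rho(\Sigma_\vartheta))\le\cos(\Theta-\vartheta)\,\Hn(E_\vartheta)
    <\cos^n\delta\;\Hn(E_\vartheta)\le\Hn(\rho(E_\vartheta)).
\]
Parametrize $E_\vartheta$ linearly by the unit ball. For $|\omega|=1$, send the point with parameter $r\omega$ to $(2rz_j(0)\omega_j)_j$ if $r\le1/2$, and to $(z_j((2r-1)\vartheta)\omega_j)_j$ if $r\ge1/2$. After applying $\rho$, this defines a Lipschitz map from $\rho(E_\vartheta)$ onto $\rho(\Sigma_\vartheta)$ that fixes the boundary. A point of $P\cap\Pi$ other than $0$ has $\omega_j=0$ whenever $\alpha_j>0$, so its image lies in $\Pi$. The origin is fixed. Thus $P$ is not sliding minimal. \qed

\subsection{Proof of Theorem \ref{main1}}
By Theorem \ref{main2}, it suffices to show that the first two conditions in Definition \ref{def:min} are equivalent when $\sigma=0$.

If $\spt(\partial T+\partial D)\subset\Pi$, then $T'=T+\pr_\#(T+D)$ satisfies $\partial T'=\partial D$ and $J_0(T')\le\mathbb{M}(T)$. Here we identify $\R^n$ with $\Pi$.

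Conversely, let $\partial T=\partial D$, and let $T'$ be the restriction of $T$ to $\R^{2n}\setminus\Pi$. Then $\spt(\partial T'+\partial D)\subset\Pi$ and $\mathbb{M}(T')=J_0(T)$. \qed

\subsection{Proof of Theorem \ref{main3}}
Let $\sigma=\cos\Theta$ and $\partial T=\partial\Sigma_\vartheta$. For $\vartheta<\vartheta'<\Theta$, put $R=M_{\vartheta'}\setminus M_\vartheta$. Then $T+R$ has boundary $\partial E_{\vartheta'}$. The principal angles of the plane of $E_{\vartheta'}$ add up to $\vartheta'$. So Theorem \ref{main2} and Lemma \ref{neck} give
\[
    J_{\cos\vartheta'}(T)+\Hn(R)\ge\Hn(E_{\vartheta'})\ge J_\sigma(\Sigma_{\vartheta'})=J_\sigma(\Sigma_\vartheta)+\Hn(R).
\]
Cancelling $\Hn(R)$ and letting $\vartheta'\to\Theta$, we get $J_\sigma(T)\ge J_\sigma(\Sigma_\vartheta)$. When $\Theta=\pi/2$, the free boundary statement follows as in the proof of Theorem \ref{main1}. \qed

\end{document}
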